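# Noisy Henchmen: Secrecy Capacity under Rate-Limited Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian wiretap channel in which the eavesdropper is assisted by any number of henchmen. Each henchman hears a noisy copy of the transmission, knows the code, and reports to the eavesdropper over a link of finite rate. We determine the strong and the semantic secrecy capacity for all noise levels and link rates, and find that they differ. Both are governed by the rate that compress-and-forward relays would deliver over the same links. For henchmen of bounded signal-to-noise ratio, that rate is at most logarithmic in the total link rate, however many henchmen there are. The proof rests on a general theorem about random codes: to conditionally independent observers who cannot decode, knowledge of the codebook is worth at most $O(\log n)$ bits of side information. The same theorem gives the exact rate that i.i.d. random codebooks achieve in parallel relay networks with arbitrary processing at the relays.

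## I. Introduction

Schieler and Cuff [1] measure the secrecy of a cipher by giving the eavesdropper a henchman, a helper who sees the source and sends her a rate-limited report. Their analysis turns on how well one can describe a codeword drawn from a known random codebook. They show that the henchman has only two useful options. He can name the codeword, or he can ignore the codebook and use an ordinary rate-distortion code. Yu, Li, and Li [2] extended the model to noisy channels, again with one henchman who sees the source itself.

A helper who sees the source can always leak part of it. In a physical attack, however, the helpers are receivers. There may be many of them, each hearing the transmission through noise and each having a limited link to the eavesdropper. Complete secrecy is then possible, and one can ask for the secrecy capacity. With no links, this is the Gaussian wiretap channel [3]. With unlimited links, the adversaries act as one multi-antenna receiver, which is the usual model of collusion [4]. Between these extremes, Mirmohseni and Papadimitratos [5] gave lower bounds for a related model of constrained collusion, and Yuksel, Liu, and Erkip [6] studied a game in which a relay helps the eavesdropper. We know of no earlier capacity theorem for finite links.

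The obstacle is that the adversaries form a relay network, and the capacity of such networks is unknown in general. The best rate is known for Gaussian inputs and *oblivious* relays, which do not know the codebook [7], [8]. But an adversary cannot be assumed oblivious. Suppose, for example, that the rate of the codebook exceeds a henchman's channel capacity by a small $\delta$. He can narrow the codeword down to about $e^{n\delta}$ candidates and report any function of that list. The henchmen can also design these functions jointly around the code. There are too many such strategies for a union bound, even with the doubly exponential concentration used in [1] and [9].

In this paper, we show that these strategies gain nothing in rate against a random code. The dichotomy of [1] holds for any number of noisy henchmen and any objective: a henchman who cannot decode may as well be oblivious. This determines the secrecy capacity (Theorem 1), even though the capacity of the adversaries' network remains unknown. It also shows that, for i.i.d. random codebooks, no relaying strategy improves on decoding at some relays and compressing at the others (Theorem 3).

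Wu and Xie [10] asked whether knowledge of the codebook helps a relay that cannot decode, and showed that it does not help with lossless compression. Bandemer, El Gamal, and Kim [11] found the optimal rates of random codes in interference networks, which have no relays. Related phenomena are known for myopic jammers [12] and in the bounded storage model [13].

We assume throughout that the noises are independent and that reports flow only to the eavesdropper. Correlated noise and interactive collusion are not covered.

### Organization

Section II defines the problem and Section III states the capacity theorem. Section IV proves the converse. Section V proves achievability, beginning with the theorem on random codebooks (Theorem 2). Section VI treats relay networks. A tail bound for Gaussian inputs is proved in the appendix.

## II. Preliminaries

### A. Notation

Logarithms are natural, and $[t]=\{1,\dots,\lfloor t\rfloor\}$. The information density is
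$$\imath(X;W)=\ln\frac{P_{W|X}(W|X)}{P_W(W)}.$$
A quantity is *exponentially small* if it is at most $e^{-cn}$ for all large $n$, with $c>0$, uniformly over the adversaries' strategies.

### B. Total variation distance

We write $\|\cdot\|$ for total variation distance and $h_2$ for binary entropy.

**Property 1.**

(a) If the laws of $(M,S)$ and $(M',S')$ are at distance $\delta$, and $M,M'\in\mathcal M$, then
$$|H(M|S)-H(M'|S')|\le\delta\ln|\mathcal M|+h_2(\delta).$$
In particular, this bounds $I(M;S)$ when $\delta=\|P_{MS}-P_MP_S\|$.

(b) If $S$ takes at most $t$ values, then $\mathbb P[-\ln P_{S|T}(S|T)>\ln t+\gamma]\le e^{-\gamma}$ for any $T$.

(c) If $T_1,\dots,T_L$ are i.i.d. with law $Q$, and $\psi=d\nu/dQ$ for a probability measure $\nu$, then
$$\tfrac12\,\mathbb E\Big|\tfrac1L\sum_j\psi(T_j)-1\Big|\le\nu(\psi>\gamma)+\tfrac12\sqrt{\gamma/L}.$$

Part (a) follows by conditioning on the agreement event of a maximal coupling. Part (b) is Markov's inequality. For (c), split $\psi$ at $\gamma$ and bound the variance of the lower part. Averaging (c) over $\nu=P_{X|W=w}$ gives the soft covering lemma [14]: a random codebook $\mathcal C$ of $L$ words drawn from $P_X$ satisfies
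$$\mathbb E\,\|P_{W|\mathcal C}-P_W\|\le\mathbb P[\imath(X;W)>\ln\gamma]+\tfrac12\sqrt{\gamma/L}.\tag{1}$$

### C. Problem setup

Node A transmits $X^n\in\mathbb R^n$ with $\sum_iX_i^2\le nP$. Node B receives $Y^n$, the eavesdropper receives $Z_0^n$, and henchman $k\in[K]$ receives $Z_k^n$. These are $X^n$ plus independent white Gaussian noises of positive variances $\sigma_{\sf B}^2,\sigma_0^2,\dots,\sigma_K^2$. Put
$$s_k=P/\sigma_k^2,\qquad C_k=\tfrac12\ln(1+s_k),\qquad C_{\sf B}=\tfrac12\ln(1+P/\sigma_{\sf B}^2).$$
If the eavesdropper has no observation of her own, delete $Z_0^n$ and set $s_0=0$. Henchman $k$ has a link of rate $R_k>0$.

**Definition 1.** An $(n,R)$ code consists of a stochastic encoder from $M\in[e^{nR}]$ to inputs that meet the power constraint, and a decoder that estimates $M$ from $Y^n$. A *strategy* $f$ consists of stochastic maps $f_k$ from $Z_k^n$ to reports $W_k\in[e^{nR_k}]$. The strategy may depend on the code in any way.

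**Definition 2.** A rate $R$ is achievable with *strong secrecy* if there is a sequence of $(n,R)$ codes for which, with $M$ uniform, the error probability vanishes and
$$\sup_f I(M;Z_0^n,W_1,\dots,W_K)\to0 .$$
It is achievable with *semantic secrecy* [15] if this limit holds uniformly over all distributions of $M$. The suprema of achievable rates are $C_{\sf str}$ and $C_{\sf sem}$.

## III. Main Result

For $r\in[0,\infty)^K$ and $\mathcal T\subseteq[K]$, define
$$F_{\mathcal T}(r)=\tfrac12\ln\Big(1+s_0+\sum_{k\in\mathcal T}s_k(1-e^{-2r_k})\Big),$$
$$\Gamma=\max_{r}\ \min_{\mathcal T\subseteq[K]}\Big\{F_{\mathcal T}(r)+\sum_{k\notin\mathcal T}(R_k-r_k)\Big\}.\tag{2}$$
This is the rate of oblivious Gaussian relaying found in [7], building on the Gaussian CEO problem [16]. Taking $r=0$ shows that $\Gamma\ge C_0$.

**Theorem 1.** *For every $K$, all noise variances, and all positive link rates,*
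$$C_{\sf str}=[C_{\sf B}-\Gamma]^+\cdot\mathbf 1\{C_{\sf B}>C_k\text{ for all }k\in[K]\},$$
$$C_{\sf sem}=\big[C_{\sf B}-\max\{\Gamma,C_1,\dots,C_K\}\big]^+ .$$

Like the region in [1], the strong secrecy capacity is discontinuous. Take one henchman and $s_0=0$, so that
$$\Gamma=\tfrac12\ln\frac{1+s_1}{1+s_1e^{-2R_1}}.$$
If his channel is as good as Node B's, nothing can be kept secret. If it is slightly worse and his link is slow, almost all of $C_{\sf B}$ is available. He then knows nearly the whole message but cannot pass any of it on.

Semantic secrecy is more expensive, because a henchman who needs only to distinguish two messages can do so with a one-bit report. The two capacities agree for ordinary wiretap channels. Boche, Cai, Chen, and Geitz [17] recently constructed a general, non-memoryless system in which they differ. Theorem 1 shows that they differ in a standard Gaussian network.

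**Corollary 1.** *If $s_k\le s$ for all $k\in[K]$ and $\sum_kR_k\le R_\Sigma$, then, whatever the value of $K$,*
$$\Gamma\le\tfrac12\ln(1+s_0+2sR_\Sigma).$$

*Proof.* If $\sum_kr_k\le R_\Sigma$, take $\mathcal T=[K]$ and use $1-e^{-2r}\le2r$. Otherwise take $\mathcal T=\emptyset$. ∎

By contrast, when many identical henchmen share the rate $R_\Sigma$, the cut-set bound on what they can deliver is $C_0+R_\Sigma$. For instance, let Node B be at 30 dB, let $s_0=0$, and let 1000 henchmen at 0 dB share 10 nats equally. The cut-set bound is then as large as $C_{\sf B}\approx3.45$, yet both secrecy capacities exceed $1.93$.

## IV. Converse

Fix a sequence of codes of rate $R>0$ with vanishing error probability. We use the converse of [3] in the following form. If $Z^n$ is the output of a Gaussian channel of capacity $C$, then
$$I(M;Z^n)=o(n)\quad\Longrightarrow\quad R\le[C_{\sf B}-C]^+.\tag{3}$$

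### A. One henchman acting alone

Suppose that $C_k\ge C_{\sf B}$. Henchman $k$ can add noise to imitate $Y^n$, run Node B's decoder, and report the estimate modulo $\lfloor e^{nR_k}\rfloor$. By Fano's inequality, $I(M;W_k)\ge n\min\{R,R_k\}-o(n)$. Hence $C_{\sf str}=0$.

Next suppose that the codes are semantically secure. Given messages $m$ and $m'$, henchman $k$ can report the outcome of the optimal test between them. Let $M$ be uniform on $\{m,m'\}$ and apply Pinsker's inequality. This gives
$$\max_{m,m'}\|P_{Z_k^n|M=m}-P_{Z_k^n|M=m'}\|\to0 .$$
For uniform $M$, Property 1a then gives $I(M;Z_k^n)=o(n)$, so $R\le[C_{\sf B}-C_k]^+$.

It remains to show that $R\le[C_{\sf B}-\Gamma]^+$. For this we assume only that the leakage is $o(n)$.

### B. A compress-and-forward attack on an arbitrary code

We begin with a submodularity argument of the kind used in [18].

**Lemma 1.** *Every maximizer $r$ in (2) satisfies $F_{[K]}(r)=\Gamma$. Consequently, for all $\mathcal S\subseteq[K]$,*
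$$F_{[K]}(r)-F_{[K]\setminus\mathcal S}(r)+\sum_{k\in\mathcal S}r_k\le\sum_{k\in\mathcal S}R_k .$$

*Proof.* The expression in braces in (2) is submodular in $\mathcal T$, so the union $\mathcal T^*$ of its minimizers is a minimizer. Suppose that $k\notin\mathcal T^*$. If $r_k=0$, adding $k$ to $\mathcal T^*$ lowers the expression by $R_k$, which is impossible. If $r_k>0$, a small decrease of $r_k$ raises the expression for every set that omits $k$ and keeps it above $\Gamma$ for all other sets. This contradicts maximality. Hence $\mathcal T^*=[K]$. ∎

Fix $0<\eta<\min_kR_k$. Let $\Gamma_\eta\ge\Gamma-K\eta$ be the value of (2) with link rates $R_k-\eta$. Let $r$ be a maximizer for these rates, and let $\mathcal A=\{k:r_k>0\}$.

For $k\in\mathcal A$, define $\nu_k$ by $r_k=\frac12\ln(1+\sigma_k^2/\nu_k^2)$. Let $U_k^n$ be $Z_k^n$ plus independent white Gaussian noise of variance $\nu_k^2$. Since $P/(\sigma_k^2+\nu_k^2)=s_k(1-e^{-2r_k})$, the pair $(Z_0^n,U_{\mathcal A}^n)$ is equivalent to the output of a Gaussian channel of capacity $\Gamma_\eta$. We show that the henchmen can deliver $U_{\mathcal A}^n$, whatever the code is.

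For nonempty $\mathcal S\subseteq\mathcal A$, let $p_{\mathcal S}$ be the conditional density that $U_{\mathcal S}^n$ would have given $(U^n_{\mathcal A\setminus\mathcal S},Z_0^n)$ if the input were i.i.d. $\mathcal N(0,P)$. Let $nh_{\mathcal S}$ be the corresponding conditional entropy, and put $\bar h_k=\frac12\ln(2\pi e\nu_k^2)$. By Lemma 1,
$$h_{\mathcal S}-\sum_{k\in\mathcal S}\bar h_k=F_{[K]}(r)-F_{[K]\setminus\mathcal S}(r)+\sum_{k\in\mathcal S}r_k\le\sum_{k\in\mathcal S}(R_k-\eta).\tag{4}$$

*Encoding.* Henchman $k\in\mathcal A$ and the eavesdropper share a random table of
$$N_k=\big\lceil(2n)^ne^{n(\eta/4-\bar h_k)}\big\rceil$$
points, drawn independently and uniformly from the cube $[-n,n]^n$. Each point has an independent uniform label in $[e^{nR_k}]$. On observing $z$, the henchman acts as a likelihood encoder [19]. He selects a point $u$ with probability proportional to $\exp(-|u-z|^2/2\nu_k^2)$ and reports its label.

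Compare this with an idealized experiment. There, the selected index is uniform, the selected point is drawn from $\mathcal N(z,\nu_k^2I)$ conditioned on the cube, and the other points are uniform as before. In both experiments the index has the same conditional law given the table. The idealized table has density $N_k^{-1}\sum_j\psi(u_j)$ relative to the real one, where $\psi$ is the density of the conditioned Gaussian relative to the uniform law.

Under that Gaussian, $\frac1n\ln\psi$ concentrates at $\ln(2n)-\bar h_k$, uniformly over $\max_i|z_i|\le n/2$. Property 1c with $\gamma=N_ke^{-n\eta/8}$ therefore shows that the two experiments are at distance $o(1)$ for such $z$. The observations lie in this range with probability tending to one. At a cost of $o(1)$ in total variation, we may thus assume that the selected points are the $U_k^n$, and that the other points and all labels are independent of them and of $(M,Z_0^n)$.

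*Decoding.* The eavesdropper looks for a tuple of points that carries the reported labels and satisfies $p_{\mathcal S}\ge e^{-n(h_{\mathcal S}+\eta/4)}$ for every nonempty $\mathcal S\subseteq\mathcal A$.

At the true tuple, $-\ln p_{\mathcal S}$ is a constant plus a sum of positive semidefinite quadratic forms. Given the input $x$, its mean is a nondecreasing function of $|x|^2$ that equals $nh_{\mathcal S}$ at $|x|^2=nP$. Its variance is $O(n)$. So the true tuple passes with probability tending to one.

Now consider tuples that are wrong exactly on $\mathcal S$. The set of values of $u_{\mathcal S}$ that pass test $\mathcal S$ has volume at most $e^{n(h_{\mathcal S}+\eta/4)}$. By (4), the expected number of such tuples that pass and carry the right labels is at most
$$e^{n(h_{\mathcal S}+\eta/4)}\prod_{k\in\mathcal S}\frac{N_k}{(2n)^n\lfloor e^{nR_k}\rfloor}\le4^Ke^{-n\eta/2}.$$

The eavesdropper therefore produces a tuple whose joint law with $(M,Z_0^n)$ is within $o(1)$ of that of $U_{\mathcal A}^n$. By Property 1a, the leakage averaged over tables is at least $I(M;Z_0^n,U^n_{\mathcal A})-o(n)$. The same bound holds for some fixed choice of tables, which defines a strategy. Hence $I(M;Z_0^n,U_{\mathcal A}^n)=o(n)$, and (3) gives $R\le[C_{\sf B}-\Gamma_\eta]^+$. Letting $\eta\to0$ completes the converse. ∎

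## V. Achievability

We use an ordinary random wiretap code. The difficulty is that the henchmen choose their strategy after seeing it. We first study this difficulty on its own.

### A. Interlude: what knowledge of a random codebook is worth

Let $P_X$ be a distribution on any space. There are $K$ observers with finite alphabets $\mathcal Z_k$ and channels $P_k(z|x)$. Their observations are conditionally independent given the input. Write $P_k(z)=\mathbb E\,P_k(z|X)$, discard symbols of probability zero, and put $\Lambda_k(x,z)=P_k(z|x)/P_k(z)$.

A uniformly chosen word of a codebook $c=(x_1,\dots,x_N)$ is transmitted. Under a strategy $f$, observer $k$ maps his observation stochastically to a report $W_k$ in an arbitrary finite set. A receiver who knows $c$ sees $W=(W_1,\dots,W_K)$ and makes a decision $d$ from a finite set. If word $j$ was sent, she earns $u(j,x_j,d)\in[0,1]$. The payoff function $u$ is fixed in advance. Her optimal expected payoff is
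$$V(f,c)=\sum_w\max_d\frac1N\sum_{j=1}^Nu(j,x_j,d)\,P(w|x_j).$$

Let $\mathcal C$ consist of $N$ independent draws from $P_X$, and let $\bar V(f)=\mathbb E\,V(f,\mathcal C)$. Thus $\bar V(f)$ is the payoff of $f$ on a fresh codebook, which the receiver knows and the observers do not.

A *hint* is a random variable $B$ generated from the transmitted word and $W$ by a fixed kernel. We write $f^+$ for the scheme in which the receiver sees $(W,B)$.

**Theorem 2.** *Let $\lambda\ge1$ and $0<\varepsilon\le1/(2K)$. Put $A=\lceil\log_2(\lambda/\varepsilon)\rceil$ and $\tau=\sum_k\mathbb P[\Lambda_k(X,Z_k)>\lambda]$. Suppose that*
$$N\ge16A^3\lambda\varepsilon^{-6}\sum_k\ln|\mathcal Z_k|.\tag{5}$$
*Each strategy $f$ has a hint with at most $(A+1)^K$ values, depending only on $f$, such that with probability at least $1-2e^{-N\varepsilon^2}$,*
$$V(f,\mathcal C)\le\bar V(f^+)+\tau+19K\varepsilon\qquad\text{for all }f\text{ simultaneously}.$$

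Condition (5) concerns each observer separately. Together, the observers may have far more information than is needed to decode.

*Proof.* The idea is to summarize a strategy by sampling, as in Maurey's empirical method [20]. A report that multiplies the likelihood of $x$ by $t$ can be approximated using about $\lambda/t$ observations that produce it. About $t$ such reports suffice to cover a typical $x$. At each level $t$, the strategy is therefore summarized by about $\lambda$ observations. There are few enough summaries for a union bound.

A *family* is a finite indexed collection of nonnegative functions of $x$. Its *mass* at $x$ is their sum. For families $G=(G_1,\dots,G_K)$, define
$$V(G,c)=\sum_{g_1\in G_1,\dots,g_K\in G_K}\max_d\frac1N\sum_ju(j,x_j,d)\prod_kg_k(x_j),$$
and let $\bar V(G)=\mathbb E\,V(G,\mathcal C)$. Each summand is positively homogeneous in each $g_k$. If the product $\prod_kg_k$ changes by a function $\Delta$, the summand changes by at most $\frac1N\sum_j|\Delta(x_j)|$.

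*Step 1: Levels.* Fix $f$ and $k$. Let $Q(w)$ and $P(z|w)$ denote the law of the report and the posterior of the observation when $X\sim P_X$. Put
$$\bar\Lambda=\Lambda_k\mathbf 1\{\Lambda_k\le\lambda\},\qquad\ell_w(x)=\sum_zP(z|w)\bar\Lambda(x,z)\in[0,\lambda].$$
Then $Q(w)\ell_w(x)\le P(w|x)$ and $\sum_wQ(w)\ell_w(x)=1-\tau_k(x)$, where $\tau_k(x)=\mathbb P[\Lambda_k(x,Z_k)>\lambda\mid X=x]$.

For $a=0,\dots,A-1$, let
$$t_a=2^a\varepsilon,\qquad\phi_a(t)=\min\{(t-t_a)^+,t_a\}.$$
Each $\phi_a$ is 1-Lipschitz, and $\sum_a\phi_a(t)=(t-\varepsilon)^+$ on $[0,\lambda]$. Define
$$G_k=\{Q(w)\phi_a(\ell_w)\}_{w,a}.$$
Its mass at $x$ lies between $1-\tau_k(x)-\varepsilon$ and $1$.

Given $x$ and $w$, let $B_k=a$ with probability $Q(w)\phi_a(\ell_w(x))/P(w|x)$, and let $B_k=*$ otherwise. Do this independently for each $k$. The hint is $B=(B_1,\dots,B_K)$. The quantity $V(G,c)$ is the part of $V(f^+,c)$ contributed by hints that contain no $*$. Therefore
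$$V(G,c)\le V(f^+,c),\qquad V(f,c)\le V(G,c)+\frac1N\sum_j\min\Big\{1,\sum_k\tau_k(x_j)\Big\}+K\varepsilon.\tag{6}$$

*Step 2: Sampling observations.* Let $b_a=\lceil4A^2\lambda/(\varepsilon^2t_a)\rceil$. For a list $\mathbf z\in\mathcal Z_k^{b_a}$, put
$$\hat\ell_{\mathbf z}(x)=\frac1{b_a}\sum_i\bar\Lambda(x,z_i).$$
Draw the entries of $\mathbf z$ independently from $P(\cdot|w)$, and abbreviate $\ell=\ell_w(x)$ and $\hat\ell=\hat\ell_{\mathbf z}(x)$. Then $\hat\ell$ has mean $\ell$ and variance at most $\lambda\ell/b_a\le\varepsilon^2t_a\ell/(4A^2)$. We claim that
$$\mathbb E|\phi_a(\hat\ell)-\phi_a(\ell)|\le\varepsilon\ell/A.\tag{7}$$
If $\ell\ge t_a/2$, the standard deviation of $\hat\ell$ is at most $\varepsilon\ell/A$, and (7) follows from the Lipschitz property. If $\ell<t_a/2$, then $\phi_a(\ell)=0$ and
$$\phi_a(\hat\ell)\le(\hat\ell-\ell-t_a/2)^+\le(\hat\ell-\ell)^2/(2t_a),$$
so (7) follows from the variance bound.

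Define
$$G'_k=\{Q(w)P(\mathbf z|w)\phi_a(\hat\ell_{\mathbf z})\}_{w,a,\mathbf z}.$$
Splitting each member of $G_k$ in the proportions $P(\mathbf z|w)$ does not change $V$. By (7), the absolute differences between this split family and $G_k'$ sum to at most $\varepsilon$ at every $x$. In particular, $G'_k$ has mass at most $1+\varepsilon$. Replace the families one at a time and use $(1+\varepsilon)^K\le2$. This gives
$$|V(G',c)-V(G,c)|\le2K\varepsilon\qquad\text{for every }c.\tag{8}$$

*Step 3: Sampling reports.* Let $q_a=\lceil t_a/\varepsilon^2\rceil$. Independently for each $k$ and $a$, draw $q_a$ independent lists $\mathbf z_{a,1},\dots,\mathbf z_{a,q_a}$ from the law $\sum_wQ(w)P(\mathbf z|w)$. Define the random family
$$\hat G_k=\{\phi_a(\hat\ell_{\mathbf z_{a,i}})/q_a\}_{a,i}.$$
By homogeneity and independence across observers,
$$\mathbb E\,V(\hat G,c)=V(G',c)\qquad\text{for every }c.$$

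Let $\mu_k(x)$ be the mass of $\hat G_k$. Its mean is the mass of $G_k'$, which is at most $1+\varepsilon$. Since $0\le\phi_a\le t_a$ and $t_a/q_a\le\varepsilon^2$, its variance is at most $\varepsilon^2(1+\varepsilon)$. Hence $\mathbb E(\mu_k(x)-1)^+\le3\varepsilon$.

Obtain $\tilde G_k$ by dividing every member of $\hat G_k$ by $\max\{1,\mu_k(x)\}$. Then $\tilde G_k$ has mass at most one everywhere. Moreover,
$$\mathbb E\Big[\prod_k\mu_k(x)-\prod_k\min\{1,\mu_k(x)\}\Big]\le\sum_k\mathbb E(\mu_k(x)-1)^+\prod_{k'\ne k}\mathbb E\,\mu_{k'}(x)\le6K\varepsilon .$$
Together with (8), this gives
$$|\mathbb E\,V(\tilde G,c)-V(G,c)|\le8K\varepsilon\qquad\text{for every }c,\tag{9}$$
where the expectation is over the sampled lists.

*Step 4: Union bound.* The family $\tilde G_k$ is determined by its lists alone, without reference to $f$. These lists contain
$$\sum_aq_ab_a\le16A^3\lambda\varepsilon^{-4}$$
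symbols of $\mathcal Z_k$. By (5), there are at most $e^{N\varepsilon^2}$ possible values of $\tilde G$, over all strategies.

Because the masses are at most one, changing one codeword changes $V(\tilde G,c)$ by at most $1/N$. McDiarmid's inequality and a union bound show that, except with probability $e^{-N\varepsilon^2}$,
$$V(\tilde G,\mathcal C)\le\bar V(\tilde G)+\varepsilon\qquad\text{for all }\tilde G.\tag{10}$$
By Hoeffding's inequality, the average in (6) is at most $\tau+\varepsilon$, except with probability $e^{-2N\varepsilon^2}$. Neither event depends on $f$. When both hold, every $f$ satisfies
$$\begin{aligned}
V(f,\mathcal C)&\overset{(a)}\le\mathbb E\,V(\tilde G,\mathcal C)+\tau+(9K+1)\varepsilon\\
&\overset{(b)}\le\mathbb E\,\bar V(\tilde G)+\tau+(9K+2)\varepsilon\\
&\overset{(c)}\le\bar V(f^+)+\tau+(17K+2)\varepsilon .
\end{aligned}$$
Here $\mathbb E$ is over the lists. Step (a) uses (6) and (9), and step (b) uses (10). Step (c) uses (9) and the first part of (6), both averaged over a fresh codebook. ∎

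**Corollary 2.** *Let the input distribution and the channels be memoryless with blocklength $n$, and let $K$ be fixed. Suppose that the alphabets are finite, or that the input and channels are Gaussian and each observation is quantized to $e^{O(n^2)}$ values. Suppose also that*
$$\liminf_n\tfrac1n\ln N>\max_kI(X;Z_k).$$
*Then there is $\kappa'>0$ such that, except with doubly exponentially small probability, every strategy satisfies $V(f,\mathcal C)\le\bar V(f^+)+e^{-\kappa' n}$. The hint takes polynomially many values.*

*Proof.* Let $I=\max_kI(X;Z_k)$, and choose $\kappa>0$ with $N\ge e^{n(I+8\kappa)}$ for large $n$. Take $\lambda=e^{n(I+\kappa)}$ and $\varepsilon=e^{-n\kappa}$. Then $A=O(n)$ and (5) holds. A Chernoff bound on $\mathbb E[\Lambda_k^\theta]$, with small $\theta>0$, shows that $\tau$ is exponentially small. Quantization cannot increase this moment, by data processing for Rényi divergence. ∎

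### B. Henchmen who face a Gaussian input

Theorem 2 reduces the problem to oblivious henchmen. For them, the converse in [7] bounds the mean of the information density. We need a bound on its tail, which is proved in the appendix.

**Lemma 2.** *Let $X^n$ be i.i.d. $\mathcal N(0,P)$. Let $W=(W_0,\dots,W_K)$, where the $W_k$ are produced from the $Z_k^n$ by independent stochastic maps. Suppose that $W_0$ is finite-valued and that $W_k\in[e^{nR_k}]$ for $k\ge1$. For every $\delta>0$, the probability*
$$\mathbb P[\imath(X^n;W)>n(\Gamma+\delta)]$$
*is exponentially small, uniformly over the maps.*

A hint with polynomially many values does not affect this conclusion. Indeed,
$$\imath(X^n;W,B)\le\imath(X^n;W)-\ln P(B|W),\tag{11}$$
and Property 1b bounds the last term.

We also need finite observation alphabets. Partition $\mathbb R^n$ into cubes of side $e^{-n}$, and merge all cubes not contained in $[-n,n]^n$ into one cell. There are $e^{O(n^2)}$ cells. From the cell containing $Z_k^n$, generate $\tilde Z_k^n$ uniformly in that cube, or set it to zero for the merged cell.

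Suppose that $|x|^2\le2nP$. The log-density of $Z_k^n$ varies by $O(n^2e^{-n})$ on each retained cube, and the merged cell has exponentially small probability. So the laws of $Z_k^n$ and $\tilde Z_k^n$ given $x$ are exponentially close.

Given a strategy $f$, let $\tilde f$ be the strategy for $K+1$ observers in which henchman $k$ applies $f_k$ to $\tilde Z_k^n$ and observer $0$ reports his cell. Both Corollary 2 and Lemma 2 apply to $\tilde f$. For inputs with $|x|^2\le2nP$, the eavesdropper's true view can be generated from the reports of $\tilde f$, up to an exponentially small error in total variation.

### C. The wiretap code

Choose $R'$ such that
$$R+R'<C_{\sf B},\qquad R'>\Gamma .$$
For strong secrecy, require also that $R+R'>\max_{0\le k\le K}C_k$. For semantic secrecy, require that $R'>\max_{0\le k\le K}C_k$. Since $\Gamma\ge C_0$, such an $R'$ exists for every positive $R$ below the capacity claimed in Theorem 1.

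Choose $P'<P$ with $R+R'<\frac12\ln(1+P'/\sigma_{\sf B}^2)$. Lowering the power does not increase $\Gamma$ or any $C_k$, so we may apply the preceding results with power $P'$.

Draw codewords $X^n(m,l)$ independently from $\mathcal N(0,P'I)$, for $m\in[e^{nR}]$ and $l\in[e^{nR'}]$. To send $m$, Node A picks $l$ uniformly and transmits $X^n(m,l)$. If that word violates the power constraint, it transmits zero instead. The expected error probability at Node B vanishes by the random coding theorem.

By Hoeffding's inequality, with probability tending to one, the fraction of violating words is exponentially small for every $m$. It therefore suffices to bound total variation distances for the reports $W$ of $\tilde f$ under the unmodified codebook.

First consider a fresh codebook and a fixed $\tilde f$ with its hint $B$. Let $Q_{WB}$ be the law of $(W,B)$ under an i.i.d. $\mathcal N(0,P')$ input. Apply (1) with $\gamma=e^{n(\Gamma+R')/2}$. By Lemma 2 and (11),
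$$\mathbb E\,\|P_{WB|M=m}-Q_{WB}\|\quad\text{is exponentially small, for each }m.\tag{12}$$

*Strong secrecy.* Let a decision be a set $d$ of messages, and take the payoff
$$u\big((m,l),x,d\big)=\tfrac12\Big(1+\mathbf 1\{m\in d\}-\frac{|d|}{\lfloor e^{nR}\rfloor}\Big).$$
Then $V(\tilde f,c)=\frac12(1+\|P_{MW}-P_MP_W\|)$. The same identity holds for $\tilde f^+$ with $(W,B)$ in place of $W$. By (12) and the triangle inequality, $\bar V(\tilde f^+)-\frac12$ is exponentially small.

The whole codebook has rate $R+R'>\max_kC_k$, so Corollary 2 applies. With probability tending to one, $\|P_{MW}-P_MP_W\|$ is exponentially small for all strategies simultaneously.

*Semantic secrecy.* Fix $m\ne m'$, and apply Corollary 2 to the codewords of these two messages only. This is allowed because $R'>\max_kC_k$. Let the payoff be one for naming the correct message and zero otherwise. Then
$$V(\tilde f,c)=\tfrac12\big(1+\|P_{W|M=m}-P_{W|M=m'}\|\big),$$
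and (12) again shows that $\bar V(\tilde f^+)-\frac12$ is exponentially small.

The failure probability in Corollary 2 is doubly exponentially small, so we may take a union bound over all pairs of messages. With probability tending to one, $\|P_{MW}-P_MP_W\|$ is exponentially small for all strategies and all distributions of $M$.

In both cases, some codebook has these properties and vanishing error probability. The total variation bounds pass to the eavesdropper's true view, and Property 1a converts them into exponentially small mutual information. This completes the proof of Theorem 1. ∎

## VI. Random Codes in Relay Networks

Now regard the henchmen as friendly relays and the eavesdropper as the destination. The channel $\prod_{k=0}^KP_{Z_k|X}$ is memoryless with finite alphabets. The source uses a codebook of rate $R$ drawn i.i.d. from $P_X$. The relay maps and the decoder are chosen optimally *after* the codebook is drawn. Let $R_{\sf rand}$ be the supremum of rates for which the expected error probability vanishes.

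For $\mathcal A\subseteq[K]$, define
$$\Gamma_{\mathcal A}=\sup\ \min_{\mathcal T\subseteq\mathcal A}\Big\{I(X;Z_0,U_{\mathcal T}|Q)+\sum_{k\in\mathcal A\setminus\mathcal T}\big[R_k-I(Z_k;U_k|X,Q)\big]\Big\}.$$
The supremum is over finite-valued $Q$ and $U_k$ with joint law $P_QP_X\prod_kP_{Z_k|X}\prod_{k\in\mathcal A}P_{U_k|Z_kQ}$. For the Gaussian channel with $P_X=\mathcal N(0,P)$, let $\Gamma_{\mathcal A}$ be the value of (2) with only the relays in $\mathcal A$ present. In both cases, it is known that the relays in $\mathcal A$ achieve every rate below $\Gamma_{\mathcal A}$ by compress-and-forward with an i.i.d. codebook [7], [8].

**Theorem 3.** *In both the finite and the Gaussian case,*
$$R_{\sf rand}=\max_{\mathcal D\subseteq[K]}\ \min\Big\{\min_{k\in\mathcal D}I(X;Z_k),\ \sum_{k\in\mathcal D}R_k+\Gamma_{[K]\setminus\mathcal D}\Big\}.$$

With one relay, this is the larger of the decode-and-forward and compress-and-forward rates of Cover and El Gamal [21]. The theorem concerns the random ensemble, and other codebooks can do better. Its new part is the converse, which covers every possible use of the codebook by the relays.

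*Converse.* Let $R$ be achievable. If $R\le I(X;Z_0)$, then $R\le\Gamma_{[K]}$ and we are done. Otherwise, put
$$\mathcal D=\{k\in[K]:I(X;Z_k)\ge R\},\qquad\mathcal A=[K]\setminus\mathcal D,\qquad R_{\mathcal D}=\sum_{k\in\mathcal D}R_k .$$
We must show that $R-R_{\mathcal D}\le\Gamma_{\mathcal A}$.

Run the decoder on every possible value of $W_{\mathcal D}$. This produces, from $W=(Z_0^n,W_{\mathcal A})$ alone, a list of at most $e^{nR_{\mathcal D}}$ messages. The list contains the true message with probability tending to one. Apply Corollary 2 to the observers in $\{0\}\cup\mathcal A$, with payoff one for a list of this size that contains the message. In the Gaussian case, quantize first as in Section V-B. We obtain a sequence of fixed strategies and hints that succeed on a fresh codebook with probability tending to one.

For any codebook of $N$ words and any list rule, the probability that the list is correct and $\imath(X^n;W,B)\le\ln\gamma$ is at most $\gamma e^{nR_{\mathcal D}}/N$. On a fresh codebook the transmitted word is i.i.d. Using (11), we conclude that for every $\delta>0$,
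$$\mathbb P[\imath(X^n;W)>n(R-R_{\mathcal D}-\delta)]\to1\quad\text{under an i.i.d. input.}\tag{13}$$
In the Gaussian case, Lemma 2 finishes the proof.

In the finite case, the negative part of $\imath$ has mean at most one, so (13) gives $I(X^n;W)\ge n(R-R_{\mathcal D})-o(n)$. We single-letterize as in [8] and [18]. Let $X^{-i}$ denote all inputs except $X_i$. For every $\mathcal T\subseteq\mathcal A$,
$$\begin{aligned}
I(X^n;W)&\le I(X^n;Z_0^n,W_{\mathcal T})+\sum_{k\in\mathcal A\setminus\mathcal T}\big[nR_k-H(W_k|X^n)\big]\\
&\le\sum_{i=1}^n\Big\{I(X_i;Z_{0,i},W_{\mathcal T}|X^{-i})+\sum_{k\in\mathcal A\setminus\mathcal T}\big[R_k-I(Z_{k,i};W_k|X^n)\big]\Big\}.
\end{aligned}$$
The first line uses the conditional independence of the reports. The second uses the independence of the $X_i$, and of the $Z_{k,i}$ given $X^n$. Take $i$ uniform, $Q=(i,X^{-i})$, and $U_k=W_k$. These variables have the required joint law, so $I(X^n;W)\le n\Gamma_{\mathcal A}$.

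*Achievability.* Fix $\mathcal D$ and a rate $R$ below the corresponding minimum. The relays in $\mathcal D$ decode the message and send disjoint parts of it, of total rate $\min\{R,R_{\mathcal D}\}$. If any uncertainty remains, it is an i.i.d. sub-codebook of rate $R-R_{\mathcal D}<\Gamma_{[K]\setminus\mathcal D}$. The other relays resolve it by compress-and-forward. ∎

## Appendix: Proof of Lemma 2

We combine a Fisher information argument, as used for the CEO problem in [22], with a change of measure in the spirit of [23]. We drop the superscript $n$. Put
$$g_k(x)=P(W_k=w_k|X=x),\qquad\rho_k=-\tfrac1n\ln g_k(X)\ge0,\qquad\imath_{\mathcal T}=\imath(X;W_0,W_{\mathcal T}),$$
where $w_k$ is the realized report. We will show that, for each $\mathcal T\subseteq[K]$ and $\delta>0$,
$$\mathbb P\big[\imath_{\mathcal T}>n(F_{\mathcal T}(\rho)+2\delta)\big]\quad\text{is exponentially small.}\tag{14}$$

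This suffices. By conditional independence,
$$\imath(X;W)=\imath_{\mathcal T}-n\sum_{k\in[K]\setminus\mathcal T}\rho_k-\ln P(W_{[K]\setminus\mathcal T}|W_0,W_{\mathcal T}).$$
By Property 1b, the last term contributes at most $n(\sum_{k\in[K]\setminus\mathcal T}R_k+\delta)$, except with probability $e^{-n\delta}$. Minimizing over $\mathcal T$ gives $\imath(X;W)\le n(\Gamma+3\delta)$, except with exponentially small probability.

*An exponential moment.* Fix $\mathcal T$, and from now on let $W=(W_0,W_{\mathcal T})$. For $\alpha\in[0,\infty)^{\mathcal T}$ and $\alpha_0=0$, define
$$\Phi=\imath_{\mathcal T}-n\sum_{k\in\mathcal T}\alpha_k\rho_k,\qquad c(\alpha)=\sup_{r\ge0}\Big[F_{\mathcal T}(r)-\sum_{k\in\mathcal T}\alpha_kr_k\Big].$$
We claim that, for small $\theta>0$,
$$\ln\mathbb E\,e^{\theta\Phi}\le n\big[\theta c(\alpha)+O(\theta^2)\big],\tag{15}$$
where the implied constant depends only on $\alpha$.

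Since $\Phi\le-\ln P_W(W)$ and $W$ is finite-valued, $\Phi$ is bounded above. Let $\mathbb P'$ have density proportional to $e^{\theta\Phi}$ relative to $\mathbb P$, and put $b=\frac1nD(\mathbb P'\|\mathbb P)$. Then
$$\ln\mathbb E\,e^{\theta\Phi}=\theta\,\mathbb E'\Phi-nb.\tag{16}$$

The function $\Phi$ depends only on $(X,W)$. So the conditional law $\pi_k$ of $Z_k$ given $(X,W)=(x,w)$ is the same under both measures. Its density relative to $\mathcal N(x,\sigma_k^2I)$ is at most $1/g_k(x)$. Under $\mathbb P'$, the density of $X$ given $W=w$ is
$$p_w(x)\propto e^{-|x|^2/2P}\prod_{k\in\{0\}\cup\mathcal T}g_k(x)^{\beta_k},\qquad\beta_k=1+\theta(1+\alpha_k).$$

Suppose that a law on $\mathbb R^n$ has relative entropy at most $nb$ from the standard Gaussian. Its per-letter second moment $v$ then satisfies $(\sqrt v-1)^2\le v-1-\ln v\le2b$. Hence, with $\xi=3\sqrt b+2b$,
$$\mathbb E'|X|^2\le nP(1+\xi),\qquad\mathbb E'|Z_k-X|^2\ge n\sigma_k^2(1-\xi).\tag{17}$$

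Put $v_k=\mathbb E'[\operatorname{tr}\operatorname{Cov}(\pi_k)]/(n\sigma_k^2)$ and $r_k=\max\{0,-\frac12\ln v_k\}$. We have $-\ln g_k(x)\ge D(\pi_k\|\mathcal N(x,\sigma_k^2I))$. The Gaussian maximum-entropy bound, Jensen's inequality, and (17) give $\mathbb E'\rho_k\ge-\frac12\ln v_k-\xi/2$. Since also $\rho_k\ge0$,
$$\mathbb E'\rho_k\ge r_k-\xi/2.\tag{18}$$

Next we bound the Fisher information of $p_w$. Differentiating under the integral gives
$$\nabla^2\ln g_k(x)=\operatorname{Cov}(\pi_k)/\sigma_k^4-I/\sigma_k^2 .$$
For a report of positive probability, $-\ln g_k(x)=O(1+|x|^2)$. The relative entropy bound above then shows that the first two derivatives of $\ln g_k$ grow at most polynomially. Since $p_w$ has Gaussian tails, integration by parts shows that its Fisher information is the mean of $-\operatorname{tr}\nabla^2\ln p_w$. Let $J$ be the average of this quantity over $w$ under $\mathbb P'$, and let $\beta=\max_k\beta_k$. Then
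$$\frac{PJ}n=1+\sum_{k\in\{0\}\cup\mathcal T}\beta_ks_k(1-v_k)\le\beta\,e^{2F_{\mathcal T}(r)}.\tag{19}$$

Stam's inequality [24] states that a density on $\mathbb R^n$ with Fisher information $J$ has entropy at least $\frac n2\ln(2\pi en/J)$. Therefore
$$\begin{aligned}
\mathbb E'\imath_{\mathcal T}&\overset{(a)}\le\mathbb E'\ln p_W(X)+\frac n2\ln(2\pi P)+\frac{\mathbb E'|X|^2}{2P}\\
&\overset{(b)}\le\frac n2\ln\frac{PJ}n+\frac{n\xi}2 .
\end{aligned}\tag{20}$$
Step (a) uses the nonnegativity of the relative entropy between $p_w$ and the untilted posterior of $X$. Step (b) uses Stam's inequality, Jensen's inequality, and (17).

Put $\kappa=\frac12(1+\sum_k\alpha_k)$. Combining (18)–(20) gives
$$\mathbb E'\Phi\le n\big[c(\alpha)+\tfrac12\ln\beta+\kappa\xi\big].$$
If $\theta\le1/(4\kappa)$, then
$$\theta\kappa\xi-b\le3\theta\kappa\sqrt b-b/2\le\tfrac92\theta^2\kappa^2 .$$
Since $\ln\beta=O(\theta)$, substitution into (16) proves (15).

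*Tangent planes.* By (15) and Markov's inequality, $\mathbb P[\Phi>n(c(\alpha)+\delta)]$ is exponentially small for each fixed $\alpha$. By Property 1b, the vector $(\rho_k)_{k\in\mathcal T}$ lies in the box $\prod_{k\in\mathcal T}[0,R_k+1]$, except with probability $Ke^{-n}$.

The function $F_{\mathcal T}$ is smooth, concave, and nondecreasing. So there are finitely many gradients $\alpha\ge0$ such that, at every point $r$ of the box, one of the tangent planes $c(\alpha)+\alpha\cdot r$ is at most $F_{\mathcal T}(r)+\delta$. A union bound over these values of $\alpha$ proves (14). ∎

## References

[1] C. Schieler and P. Cuff, "The henchman problem: Measuring secrecy by the minimum distortion in a list," arXiv:1410.2881.

[2] L. Yu, H. Li, and W. Li, "Source-channel secrecy for Shannon cipher system," arXiv:1601.04396.

[3] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, 1978.

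[4] P. C. Pinto, J. Barros, and M. Z. Win, "Wireless physical-layer security: The case of colluding eavesdroppers," *Proc. IEEE ISIT*, 2009.

[5] M. Mirmohseni and P. Papadimitratos, "Constrained colluding eavesdroppers: An information-theoretic model," arXiv:1312.3200.

[6] M. Yuksel, X. Liu, and E. Erkip, "A secure communication game with a relay helping the eavesdropper," *IEEE Trans. Inf. Forensics Security*, 2011.

[7] A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, 2008.

[8] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, 2019.

[9] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Semantic-security capacity for wiretap channels of type II," *IEEE Trans. Inf. Theory*, 2016.

[10] X. Wu and L.-L. Xie, "Asymptotic equipartition property of output when rate is above capacity," arXiv:0908.4445.

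[11] B. Bandemer, A. El Gamal, and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," *IEEE Trans. Inf. Theory*, 2015.

[12] B. K. Dey, S. Jaggi, and M. Langberg, "Sufficiently myopic adversaries are blind," *IEEE Trans. Inf. Theory*, 2019.

[13] U. M. Maurer, "Conditionally-perfect secrecy and a provably-secure randomized cipher," *J. Cryptology*, 1992.

[14] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, 2013.

[15] M. Bellare, S. Tessaro, and A. Vardy, "Semantic security for the wiretap channel," *Proc. CRYPTO*, 2012.

[16] Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory*, 2005.

[17] H. Boche, N. Cai, Y. Chen, and M. Geitz, "Cryptographic and information-theoretic security capacities for general arbitrarily varying wiretap channels," arXiv:2605.06751.

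[18] T. A. Courtade and T. Weissman, "Multiterminal source coding under logarithmic loss," *IEEE Trans. Inf. Theory*, 2014.

[19] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, 2016.

[20] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–81.

[21] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, 1979.

[22] E. Ekrem and S. Ulukus, "An outer bound for the vector Gaussian CEO problem," *IEEE Trans. Inf. Theory*, 2014.

[23] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.

[24] A. Dembo, T. M. Cover, and J. A. Thomas, "Information theoretic inequalities," *IEEE Trans. Inf. Theory*, 1991.
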